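\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}

\newcommand{\infspec}{\operatorname{inf\,spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Em}{{\mathcal E}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ow}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\as}{\sqrt{\alpha}\,}
\newcommand{\la}{\Lambda}
\newcommand{\bh}{{\mathbf H}_\alpha}
\newcommand{\Eal}{{\mathbf E}_\alpha}

\numberwithin{equation}{section}

\begin{document}

\title[Self-energy by completing two squares]
{The self-energy of a non-relativistic electron by completing two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hainzl's theorem that the self-energy of an
electron with spin in the Pauli--Fierz model equals
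$2\al\pi^{-1}[\la-\ln(1+\la)]$ to first order in the coupling constant
$\al$. The lower bound comes from completing two squares and applying
Schwarz' inequality. It needs no a priori estimates, no resolvents, no
decomposition according to the photon number, and no ground state. The
error is at most $7\al^2\la^3$ for all $\al$ and all ultraviolet cutoffs
$\la$, which improves the original bound. We also recover the increase of
the binding energy in an external potential.
\end{abstract}

\maketitle

\section{Introduction and main results}

In non-relativistic quantum electrodynamics an electron in a binding
potential has a ground state. This was shown by Bach, Fr\"ohlich, and Sigal
\cite{BFS} for small coupling, and by Griesemer, Lieb, and Loss \cite{GLL}
for arbitrary coupling. To find the binding energy one has to know the
{\it self-energy}, that is, the lowest energy of the electron and the field
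when no potential is present. It depends on the coupling constant $\al$ and
on the ultraviolet cutoff $\la$. Its growth for large $\la$ was studied by
Lieb and Loss \cite{LL} and recently, without spin, by Futakuchi \cite{F}.

For small $\al$ the leading term was determined by Hainzl \cite{H}. His
lower bound starts from a priori estimates for approximate ground states.
He then completes a square in each $n$-photon sector, which brings in the
inverse of $p^2+H_f$, and estimates the direct and exchange parts of the six
resulting terms. This method was developed further in \cite{HS} and
\cite{CH}. Proofs aiming at brevity, which work with the ground state at
total momentum zero, were given in \cite{BCVV} without spin and in
\cite{BV} with spin. The papers \cite{CH,BV} also find the coefficient of
$\al^2$, which is not our concern here.

We prove Hainzl's theorem, including the dependence of the error on $\la$,
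from the single identity \eqref{id}, which holds for all states in a core.
The scheme is the one that Lieb and Yamazaki \cite{LY} invented for the
polaron: bound the kinetic energy by a commutator with a field operator,
and then shift the field (see \cite{MS} for a recent version). Lieb and
Loss \cite{LL} applied such a commutator to $p+\as A$, in a bound designed
for large $\la$. What we add is the choice \eqref{MK} of a matrix-valued
field, for which the scheme loses nothing to first order in $\al$. One
commutator then accounts both for the vacuum fluctuation of $A$ and for the
recoil in the spin term.

The results are stated below, and Section 2 fixes the notation. Sections 3
and 4 contain the proofs. The new argument is in Subsection \ref{lower}.

\subsection{Self-energy of an electron}
We use the units of \cite{H}, in which $\hbar=c=1$ and the electron has
mass $1/2$. The Pauli--Fierz operator is
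\begin{equation}
T=(p+\as A(x))^2+\as\sigma\cdot B(x)+H_f .
\end{equation}
It acts on $L^2(\R^3;\C^2)\otimes\mathcal F$, where $\mathcal F$ is the
bosonic Fock space over $L^2(\R^3;\C^2)$. Here $p=-i\nabla_x$, the
$\sigma_j$ are the Pauli matrices, $B=\operatorname{curl}A$, and
\begin{align}
A(x)&=\sum_{\lambda=1,2}\int\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,
\varepsilon_\lambda(k)\big[a_\lambda(k)e^{ik\cdot x}
+a_\lambda^*(k)e^{-ik\cdot x}\big]\,dk,\\
H_f&=\sum_{\lambda=1,2}\int|k|\,a_\lambda^*(k)a_\lambda(k)\,dk .
\end{align}
The cutoff $\chi$ is the characteristic function of $[0,\la]$, and
$\varepsilon_1(k),\varepsilon_2(k),k/|k|$ is an orthonormal basis of
$\R^3$. The components of $A$ commute, so that
\begin{equation}\label{pos}
T=[\sigma\cdot(p+\as A)]^2+H_f\ge0 .
\end{equation}
The only result we quote concerns the definition of $T$. For all $\al$ and
$\la$, it is self-adjoint on the domain of $p^2+H_f$, and every core for
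$p^2+H_f$ is a core for $T$; see \cite{Hi} and \cite[Section 3]{HH}. The
self-energy is $\Sigma_\al=\infspec T$.

\begin{thm}\label{t1}
For all $\al>0$ and $\la>0$,
\begin{equation}\label{main}
\big|\Sigma_\al-2\al\pi^{-1}[\la-\ln(1+\la)]\big|\le7\al^2\la^3 .
\end{equation}
\end{thm}

In \cite[Theorem 1]{H} the right side of \eqref{main} is
\[
C_1\al^2(\la^2+\la^3)+C_2\al^3(\la^3+\la^4)\ln(1+\la).
\]
That theorem therefore follows, with $C_1=7$ and any $C_2>0$.

\subsection{Increase of the binding energy}
Let $V$ be a real potential whose negative part is infinitesimally form
bounded with respect to $p^2$. We understand $p^2+V$ and $\bh=T+V$ as
(densely defined) form sums, and put $\Eal=\infspec\bh$. The next statement
contains \cite[Theorem 2]{H}.

\begin{thm}\label{t2}
Suppose that $p^2+V$ has a ground state, with energy $-e_0$. For every
$\la>0$ there is a number $\Em(V,\la)>0$ such that, as $\al\to0$,
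\begin{equation}\label{bind}
\Eal-\Sigma_\al\le-e_0-\al\,\Em(V,\la)+\Ow(\al^2).
\end{equation}
In particular, $\Eal-\Sigma_\al<-e_0$ for all sufficiently small $\al>0$.
\end{thm}

The non-strict inequality goes back to \cite{GLL}. For the Coulomb
potential, Hainzl and Seiringer \cite{HS} computed the exact shift to first
order. An increase of the binding energy for arbitrary $\al$ was later
proved by K\"onenberg and Matte \cite{KM}.

\section{Notation}

From now on the polarization index is suppressed, and $\int dk$ includes
the sum over it. For a vector of operators we write
$\|Y\Psi\|^2=\sum_{j=1}^3\|Y_j\Psi\|^2$. Put
\begin{equation}
G(k)=\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k),
\qquad c(k)=e^{ik\cdot x}a_\lambda(k).
\end{equation}
Then $k\cdot G(k)=0$ and
\begin{equation}\label{ccr}
[c(k),c^*(q)]=\delta(k-q),\qquad[p,c(k)]=k\,c(k).
\end{equation}
We shall work with the $2\times2$ matrices
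\begin{equation}\label{MK}
M(k)=\frac{-i\,\sigma\cdot(k\wedge G(k))}{|k|+|k|^2},\qquad
K_j(k)=G_j(k)+k_jM(k),\quad j=1,2,3.
\end{equation}
They act on the spin and commute with $p$, $c$ and $c^*$. In this notation
\begin{equation}\label{AB}
A=\int G\,(c+c^*)\,dk,\qquad
\sigma\cdot B=\int(|k|+|k|^2)(M^*c+Mc^*)\,dk .
\end{equation}

Let $|\cdot|$ also denote the operator norm of a matrix. We have $M^*=-M$,
and $M^*M$ is the scalar $|M|^2=|G|^2/(1+|k|)^2$. Consequently
\begin{equation}\label{scalar}
(y\cdot K)^*(y\cdot K)=(y\cdot G)^2+(y\cdot k)^2|M|^2,\qquad y\in\R^3,
\end{equation}
and in particular
\begin{equation}\label{normK}
|K|^2:=\sum_j|K_j|^2=\sum_jK_j^*K_j=|G|^2+|k|^2|M|^2\le2|G|^2 .
\end{equation}

The sum of $G_iG_j$ over the polarizations equals
$\chi(|k|)(\delta_{ij}-k_ik_j/|k|^2)/(4\pi^2|k|)$, which is even in $k$.
After this summation, therefore, $G_jM$ is odd in $k$, and $M^*CM$ is even
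for every $2\times2$ matrix $C$ that does not depend on $(k,\lambda)$.
Hence
\begin{equation}\label{par}
\int G_j(k)M(k)\,dk=0,\qquad\int K_j(k)^*\,C\,M(k)\,dk=0 .
\end{equation}

Finally, $\int|G|^2F(|k|)\,dk=2\pi^{-1}\int_0^\la rF(r)\,dr$. This gives
$\int|G|^2dk=\pi^{-1}\la^2$ and
\begin{equation}\label{const}
\begin{aligned}
\mu&:=\int(|k|+|k|^2)|M|^2dk\le\frac{\la^2}{\pi},\qquad&
\nu&:=\int|M|^2dk\le\frac{\la}{2\pi},\\
v&:=\int|K|^2dk\le\frac{2\la^2}{\pi},&
w&:=\int\frac{|K|^2}{|k|}\,dk\le\frac{4\la}{\pi}.
\end{aligned}
\end{equation}
The coefficient of $\al$ in Theorem \ref{t1} is
\begin{equation}\label{gamma}
\gamma:=\pi^{-1}\la^2-\mu=\int\frac{|G|^2}{1+|k|}\,dk
=2\pi^{-1}[\la-\ln(1+\la)].
\end{equation}

\section{Proof of Theorem \ref{t1}}

\subsection{Upper bound}
Here we follow \cite{H}, arranging the computation so that it also serves
in Section 4. Let $\phi\in H^1(\R^3;\C^2)$ with $\|\phi\|=1$. Let
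$k\mapsto\eta(k)$ be square integrable with values in $H^1(\R^3;\C^2)$, and
zero for $|k|>\la$. Consider the state with at most one photon
\begin{equation}\label{trial}
\Psi=\{\phi,\,-\as e^{-ik\cdot x}\eta(k),\,0,\dots\},
\end{equation}
for which $c(k)\Psi=\{-\as\eta(k),0,\dots\}$. With $D=\int G\,c\,dk$,
normal ordering gives
\[
(p+\as A)^2=p^2+2\as(p\cdot D+D^*\!\cdot p)
+\al\big(\pi^{-1}\la^2+2D^*\!\cdot D+D\cdot D+D^*\!\cdot D^*\big).
\]
Since $D\cdot D\,\Psi=0$, we obtain, in the sense of forms,
\begin{multline}\label{one}
(\Psi,[T-\al\pi^{-1}\la^2]\Psi)
=\|p\phi\|^2+2\al^2\Big\|\int G\eta\,dk\Big\|^2\\
+\al\int\Big\{\big(\eta,[(p-k)^2+|k|]\eta\big)
-2\re\big([2G\cdot p+(|k|+|k|^2)M]\phi,\eta\big)\Big\}\,dk .
\end{multline}

Take $\eta=M\phi$. The terms containing $G$ vanish by \eqref{par}, and
$\int k|M|^2dk=0$. Thus \eqref{one} equals $(1+\al\nu)\|p\phi\|^2-\al\mu$,
while $\|\Psi\|^2=1+\al\nu$. As $\|p\phi\|$ can be made arbitrarily small,
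\begin{equation}
\Sigma_\al\le\frac{\al\la^2}{\pi}-\frac{\al\mu}{1+\al\nu}
\le\al\gamma+\al^2\mu\nu\le\al\gamma+\frac{\al^2\la^3}{2\pi^2}.
\end{equation}

\subsection{Lower bound}\label{lower}
Define
\[
\Pi=p+\as A,\qquad X_j=\int K_j(k)^*c(k)\,dk,\qquad Y_j=X_j-X_j^*,
\]
and the shifted annihilation operators
\[
b(k)=c(k)+\as M(k).
\]
Let $\Dd$ be the space of vectors with finitely many photons whose
components have compact support in the electron and photon momenta. It is
invariant under $\Pi_j$, $X_j$ and $X_j^*$. It is a core for $p^2+H_f$, and
hence for $T$. So it suffices to bound $(\Psi,T\Psi)$ for $\Psi\in\Dd$ with
$\|\Psi\|=1$.

\medskip\noindent{\it The two squares.}
Since $k\cdot K=|k|^2M$ and $G\cdot K=|G|^2$, the relations \eqref{ccr}
give
\[
\sum_j[\Pi_j,X_j]=\int|k|^2M^*c\,dk-\as\pi^{-1}\la^2 .
\]
Adding the adjoint yields $\sum_j[\Pi_j,Y_j]$. Because $Y_j$ is
antisymmetric, this commutator is the cross term in the first of the
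following squares:
\begin{align*}
\|(\Pi+\as Y)\Psi\|^2&=\|\Pi\Psi\|^2+2\as\re\!\int|k|^2(M\Psi,c\Psi)\,dk
-\frac{2\al\la^2}{\pi}+\al\|Y\Psi\|^2,\\
\int|k|\,\|b\Psi\|^2dk&=(\Psi,H_f\Psi)+2\as\re\!\int|k|(M\Psi,c\Psi)\,dk
+\al\int|k||M|^2dk .
\end{align*}
We add the two lines. By \eqref{AB} the terms with the prefactor $2\as$
combine to $\as(\Psi,\sigma\cdot B\,\Psi)$. By \eqref{normK} and
\eqref{gamma}, $2\pi^{-1}\la^2-\int|k||M|^2dk=\gamma+v$. Therefore
\begin{equation}\label{id}
(\Psi,T\Psi)=\al\gamma+\|(\Pi+\as Y)\Psi\|^2+\int|k|\,\|b\Psi\|^2dk
-\al\big(\|Y\Psi\|^2-v\big).
\end{equation}

\medskip\noindent{\it The remainder.}
We control the last term of \eqref{id} by the one before it. Put
$s=\int|K(k)|\,\|b(k)\Psi\|\,dk$. Schwarz' inequality gives
\begin{equation}\label{s}
s^2\le w\int|k|\,\|b\Psi\|^2dk .
\end{equation}
By \eqref{par} with $C=1$, the shift does not change $X_j$, that is,
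$X_j=\int K_j^*\,b\,dk$. Hence $\|X\Psi\|\le s$. For the adjoint,
\eqref{ccr} gives
\[
\|X^*\Psi\|^2=v+\sum_j\iint\big(c(q)\Psi,\,
K_j(k)^*K_j(q)\,c(k)\Psi\big)\,dk\,dq .
\]
Here too the shift changes nothing. We may replace $c(k)$ by $b(k)$, by
\eqref{par} with $C=K_j(q)$. We may then replace $c(q)$ by $b(q)$, by
\eqref{par} in the variable $q$ with $C=K_j(k)$. Since
$\sum_j|K_j(k)||K_j(q)|\le|K(k)||K(q)|$, it follows that
$\|X^*\Psi\|^2\le v+s^2$. Thus
\begin{equation}\label{Y}
\|Y\Psi\|\le\|X\Psi\|+\|X^*\Psi\|\le\sqrt v+2s .
\end{equation}

\medskip\noindent{\it Conclusion.}
Suppose that $8\al w\le1$. Dropping the first square in \eqref{id} and
inserting \eqref{s} and \eqref{Y}, we find
\[
(\Psi,T\Psi)-\al\gamma\ge\frac{s^2}{w}-4\al s^2-4\al\sqrt v\,s
\ge\frac{s^2}{2w}-4\al\sqrt v\,s\ge-8\al^2vw .
\]
If $8\al w>1$, the same bound follows from \eqref{pos}, because then
$\al\gamma\le\al v\le8\al^2vw$. By \eqref{const},
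$8vw\le64\pi^{-2}\la^3<7\la^3$. This proves Theorem \ref{t1}. \qed

\begin{rem}
The matrices $K_j$ can be read off from the upper bound. For the state
\eqref{trial} with $\eta=M\phi$, the vector $\Pi_j\Psi$ is the one-photon
state $\as e^{-ik\cdot x}K_j(k)\phi$, up to terms that contain $p\phi$ or
are of order $\al$. The operator $\as Y_j$ is chosen to cancel it, just as
$\as M$ cancels $c\Psi$.
\end{rem}

\section{Proof of Theorem \ref{t2}}

Let $\phi$ be a normalized ground state of $p^2+V$ in $L^2(\R^3;\C^2)$. As
in \cite{HS}, we use the operator
\[
L(k)=(p-k)^2+V+e_0+|k|=e^{ik\cdot x}(p^2+V+e_0)e^{-ik\cdot x}+|k|\ge0,
\]
which has the same form domain as $p^2+V$. Put
\begin{equation}
f(k)=2K(k)\cdot p\,\phi,\qquad\zeta(k)=[L(k)+1]^{-1}f(k),
\end{equation}
and
\begin{equation}\label{Em}
\Em(V,\la)=\int(f,\zeta)\,dk=\int(\zeta,[L+1]\zeta)\,dk .
\end{equation}
This number is at most $\int\|f\|^2dk\le4v\|p\phi\|^2$. It is strictly
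positive, since \eqref{scalar} and Plancherel's theorem give
$\|f(k)\|\ge2\|G(k)\cdot p\,\phi\|>0$ for $0<|k|<\la$.

We take the state \eqref{trial} with $\eta=M\phi+\zeta$. It lies in the
form domain of $\bh$ because \eqref{Em} is finite. If $V+e_0$ is added to
$T$ in \eqref{one}, the term $\|p\phi\|^2$ is cancelled, and $(p-k)^2+|k|$
becomes $L(k)$. The eigenvalue equation for $\phi$ implies
\[
LM\phi=(|k|+|k|^2-2k\cdot p)M\phi=[2G\cdot p+(|k|+|k|^2)M]\phi-f .
\]
Now expand the second line of \eqref{one} in $\zeta$. The terms without
$\zeta$ give $-\al\mu$, as in the upper bound. By the last identity, the
remaining terms give
\[
\al\int\big\{(\zeta,L\zeta)-2\re(f,\zeta)\big\}\,dk\le-\al\,\Em(V,\la).
\]
Since $\eta$ does not depend on $\al$, we have $\|\Psi\|^2=1+\Ow(\al)$ and
\[
\big(\Psi,[\bh+e_0-\al\pi^{-1}\la^2]\Psi\big)
\le-\al\mu-\al\,\Em(V,\la)+\Ow(\al^2).
\]
Consequently $\Eal\le-e_0+\al\gamma-\al\,\Em(V,\la)+\Ow(\al^2)$. Combined
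with the bound $\Sigma_\al\ge\al\gamma-7\al^2\la^3$ of Theorem \ref{t1},
this yields \eqref{bind}. \qed

\end{document}
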